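\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{Corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Definition}{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bare}{\mathcal{B}}
\newcommand{\cont}{\mathcal{H}^{1/2}_\infty}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bx}{Box}

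\begin{document}

\title[Biaccessibility for Self-Similar Continua]{Hausdorff Dimension and Biaccessibility for Holomorphically Self-Similar Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider plane continua that equal the union of their preimages
under finitely many polynomial-like maps of degrees $\geq 1$. Among
them are all connected polynomial Julia sets, Julia sets of finitely
generated polynomial semigroups, and self-similar sets in the plane. We
allow critical points and arbitrary overlaps, and we do not assume local
connectivity. We show that the external angles of biaccessible points
form a set of Hausdorff dimension less than $1$, unless the continuum has
what we call a bare side. This answers a question of Meerkamp and
Schleicher, whose theorem is the case of one polynomial. For a
self-conformal continuum other than an arc, we also show that a set of
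dimension less than $1$ contains an angle from every biaccessible pair,
and that the local cut points have smaller dimension than the continuum.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $J\subset\C$ be a continuum with more than one point, and let $K$
be the union of $J$ and its bounded complementary components. A point
of $K$ is \emph{biaccessible} if at least two external rays of $K$ land
there. If $K$ is a dendrite, these are the points that are not
endpoints. Let $\Lambda$ be the set of angles of rays that land at
biaccessible points. The size of $\Lambda$ tells us how much of $K$,
seen from infinity, lies on the trunk and branches rather than at the
tips.

For a connected polynomial Julia set other than an interval, $\Lambda$
has measure zero by theorems of Smirnov \cite{Sm} and Zdunik \cite{Zd},
and Hausdorff dimension less than $1$ by a theorem of Meerkamp and
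Schleicher \cite{MS}. In the introduction to \cite{MS}, the authors ask
whether such a statement holds for other plane dendrites or continua with
some conformal self-similarity, inside or outside of complex dynamics.
We answer this question for the following class.

\begin{Definition}
The continuum $J$ is \emph{holomorphically self-similar} if there are a
Jordan domain $V\supset J$, simply connected domains $U_1,\dots,U_m$
with $\ovl{U_i}\subset V$, and proper holomorphic or antiholomorphic maps
$g_i\colon U_i\to V$ such that
\[
J=g_1^{-1}(J)\cup\dots\cup g_m^{-1}(J)\;.
\]
If all $g_i$ have degree $1$, then $J$ is called \emph{self-conformal}.
\end{Definition}

For $m=1$ we obtain the connected Julia sets of polynomials and of
polynomial-like maps. Every connected attractor of finitely many
contracting similarities of the plane is self-conformal. Connected Julia
sets of semigroups generated by finitely many polynomials of degrees
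$\geq 2$ are holomorphically self-similar \cite{Su}. Nothing is assumed
about the critical orbits, or about the way in which the pieces
$g_i^{-1}(J)$ overlap.

The exceptional case is larger than for polynomials: a self-similar
dendrite may contain a segment that carries branches on one side only
(Section~\ref{sec:Remark}). Call two different angles \emph{partners} if
their rays land at the same point. A \emph{bare side} of $J$ is an open
interval $Q\subset\R/\Z$ in which the angles with a partner outside of $Q$ are
dense. Our main result is that this is the only obstruction.

\begin{TheoremA}[Hausdorff dimension of biaccessible angles]
Let $J$ be a holomorphically self-similar continuum. If $J$ has no bare
side, then $\dim_H\Lambda<1$.
\end{TheoremA}

If $J$ is locally connected, then a bare side is contained in $\Lambda$
and parametrizes an arc of cut points. We thus have a dichotomy. It
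applies to all self-conformal continua, since these are locally connected
\cite{Ha}.

\begin{Corollary}
If $J$ is holomorphically self-similar and locally connected, then either
$\Lambda$ contains an interval or $\dim_H\Lambda<1$.
\end{Corollary}

In the presence of overlaps such a gap cannot be taken for granted:
there are self-similar subsets of the line that have dimension $1$ and
measure zero \cite{Ke,Ho}.

For self-conformal continua we prove two further statements, in which
arcs are the only exceptions. The first allows bare sides. The second
measures the cut points in the plane instead of on the circle of angles.

\begin{TheoremB}[One angle from every pair]
Let $J$ be a self-conformal continuum that is not an arc. Then there is
a set of Hausdorff dimension less than $1$ that contains at least one
angle from every pair of partners.
\end{TheoremB}

\begin{TheoremC}[Hausdorff dimension of cut points]
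Let $J$ be a self-conformal continuum, or a connected self-similar subset
of $\R^n$ with more than one point. If $J$ is not an arc, then the set of
local cut points of $J$ has Hausdorff dimension less than $\dim_HJ$.
\end{TheoremC}

For one polynomial, much is known about $\dim_H\Lambda$. Zakeri
\cite{Za} and Bruin and Schleicher \cite{BS} studied biaccessibility in
degree two. Thurston related the dimension to core entropy, whose
continuity was proved in \cite{Ti,DS,GT}, and Gao \cite{Ga} has recently
shown that the dimension is continuous on the space of all polynomials
of a given degree. These results rest on the fact that a polynomial acts
on external angles by multiplication with its degree. In our setting the
induced maps are only partially defined, they may have jumps, and they
have no distortion bounds. We know of no earlier proof even that
$\Lambda$ has measure zero for overlapping self-similar sets or for
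semigroups. External angles and laminations for pairs of similarities are
studied by Calegari and Walker \cite{CW}. Theorem~C was proved by
Tetenov, Samuel and Vaulin \cite{TSV} for the cut points of dendrites
generated by polyhedral systems, in which the pieces meet only at
vertices.

\begin{Remark}
The proof of Theorem~A does not count preimages of ray pairs as in
\cite{MS}. It has three ingredients. First, the $g_i$ lift to
\emph{injective} conformal maps between subsets of a half-plane, so
composition with them never increases Dirichlet integrals. This replaces
distortion estimates. Second, the order structure of ray pairs bounds the
local effect of all overlaps and critical points by an absolute constant.
Third, a weighted covering argument shows that at every step either the
set of angles has a hole, or expansion beats this constant. The last step
borrows from dimension estimates for mean porous sets \cite{KR} and from
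the growth lemmas of hyperbolic dynamics with singularities \cite{Ch}.
\end{Remark}

\section{Background}
\label{sec:Background}

The set $K$ is a full continuum. Let $\psi$ be the Riemann map from the
exterior of the unit disk onto $\C\sm K$, with $\psi(z)/z$ tending to a
positive limit at $\infty$. On the upper half-plane $\HH$, set
\[
\Phi(t+iy)=\psi\bigl(e^{2\pi(y+it)}\bigr)\;.
\]
This is an antiholomorphic universal covering of $\C\sm K$ with deck
group $\Z$. The ray at angle $t$ is $R_t=\{\Phi(t+iy)\colon y>0\}$. From
now on angles are real numbers, so that $\Lambda$ is a periodic subset of
$\R$. Define $G(\Phi(\zeta))=\im\zeta$, and $G=0$ on $K$. The function $G$ is
continuous on $\C$ and harmonic outside of $K$.

We use the following classical facts, valid for every full continuum
with more than one point; see \cite[Chapters 2, 4 and 9]{Po}.
\begin{itemize}
\item[(F1)] If $\Phi$ converges to a point of $K$ along a curve in $\HH$,
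then the curve converges to a point of $\R$.
\item[(F2)] (Lindel\"of) If $\Phi$, or a holomorphic map $\HH\to\HH$, has a
limit along a curve ending at $t\in\R$, then it has the same
nontangential limit at $t$.
\item[(F3)] Almost every ray lands, and the landing points are dense in
$\partial K$. The angles of rays landing at one given point form a set of
capacity zero (Beurling), and hence of Hausdorff dimension zero.
\item[(F4)] (Moore) Only countably many points are landing points of
three or more rays.
\end{itemize}

Two rays that land together form a \emph{ray pair}. With their landing
point, they divide $\C$ into two open \emph{sectors}. By (F3), both
sectors meet $\partial K$. Ray pairs with different landing points do not
cross. If $J$ is locally connected, then $\Phi$ extends continuously to
$\R$; we denote the boundary map by $\gamma\colon\R\to\partial K$.

\section{The Dynamics on External Angles}
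\label{sec:Dynamics}

Until the end of Section~\ref{sec:Dimension}, $J$ is holomorphically
self-similar. We fix the absolute constant $\lambda=2\cdot 6^4/\kappa$,
where $\kappa\in(0,1]$ comes from Lemma~\ref{Lem:Superharmonic} below.

The compact set $g_i^{-1}(K)$ has its boundary in
$g_i^{-1}(\partial K)\subset J$, and $K$ is full. Therefore
\begin{equation}\label{Eq:Inclusions}
\partial K\subset \bigcup_i g_i^{-1}(K)\subset K\;.
\end{equation}
For any $n$ we may replace the $g_i$ by all their compositions of length
$n$, restricted to the components of their domains. These again satisfy
the definition.

\begin{lemma}[Expansion]\label{Lem:Expansion}
After such a replacement, $G\circ g_i\geq\lambda G$ on $U_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $h$ be harmonic on $V\sm K$, with $h=0$ on $K$ and $h=1$ on
$\partial V$. Let $\theta<1$ be the maximum of $h$ on
$\bigcup\ovl{U_i}$. By \eqref{Eq:Inclusions}, the function
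$h\circ g_i-h/\theta$ is harmonic on $U_i\sm K$. Its boundary values are
nonnegative both on $K$ and on $\partial U_i$. Thus
$h\circ g_i\geq h/\theta$ on $U_i$, and a composition of length $n$
multiplies $h$ by at least $\theta^{-n}$. By the maximum principle,
$h/G$ is bounded above and below on $V\sm K$. The claim follows for large
$n$.
\end{proof}

Choose $c>0$ so that $\{G\leq c\}\subset V$ and no $g_i$ has a critical
value in $\{0<G\leq c\}$. Put $N=\{G<c\}$. List the components of all the
sets $g_i^{-1}(N)$ as $N_j$, and let $f_j\colon N_j\to N$ be the
restriction of the corresponding $g_i$. It is proper, say of degree
$e_j$, and $N_j$ is a Jordan domain. Put $C_j=f_j^{-1}(K)$. The map
$f_j\colon N_j\sm C_j\to N\sm K$ is an unbranched covering of an annulus.
Since $\partial N_j$ is a single curve, $N_j\sm C_j$ is a single annulus.
Hence $C_j$ is a full continuum with more than one point, and
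$\partial K\subset\bigcup C_j\subset K$.

Let $\Phi_j\colon\HH\to\C\sm C_j$ be defined for $C_j$ as $\Phi$ was for
$K$. The inclusion $\C\sm K\subset\C\sm C_j$ lifts to a holomorphic map
$\iota_j\colon\HH\to\HH$ with
\[
\Phi_j\circ\iota_j=\Phi\;,\qquad \iota_j(\zeta+1)=\iota_j(\zeta)+1\;.
\]
These two equations show that $\iota_j$ is injective. Moreover,
$\iota_j(\zeta)-\zeta$ tends to a constant as $\im\zeta\to\infty$.
The covering $f_j$ lifts to a conformal or anticonformal homeomorphism
$\sigma_j$ from $\Phi_j^{-1}(N_j\sm C_j)$ onto the strip
$S=\{0<\im\zeta<c\}$, with $\sigma_j(\zeta+1)=\sigma_j(\zeta)\pm e_j$. By
reflection, $\sigma_j$ extends to an analytic diffeomorphism of $\R$. Set
\[
W_j=\Phi^{-1}(N_j\sm K)\;,\qquad B_j=\sigma_j\circ\iota_j\colon W_j\to S\;.
\]
The open set $W_j$ may have many components, but $B_j$ is injective on
all of it. We have $\Phi\circ B_j=f_j\circ\Phi$, and hence
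$\im B_j(\zeta)\geq\lambda\im\zeta$.

For a word $w=j_1\dots j_n$, let $B_w=B_{j_n}\circ\dots\circ B_{j_1}$ on
the open set $W_w$ where this composition is defined. For the empty word,
$B_w$ is the identity of $S$. Define $v_w\colon\HH\to(0,c]$ by
$v_w=\im B_w$ on $W_w$, and $v_w=c$ elsewhere.

\begin{lemma}[Height functions]\label{Lem:Height}
Each $v_w$ is continuous and superharmonic, and
$v_{wj}\geq\min(c,\lambda v_w)$.
\end{lemma}
\begin{proof}
If $\zeta\in W_j$ tends to a point of $\HH\cap\partial W_j$, then
$\Phi(\zeta)$ tends to $\partial N_j$, so $\im B_j(\zeta)\to c$. Suppose
that $v_w$ is continuous. On $W_{wj}=B_w^{-1}(W_j)$ we have
$v_w<c/\lambda$, so every point of $\HH\cap\partial W_{wj}$ lies in $W_w$
and is mapped by $B_w$ to $\partial W_j$. Hence $v_{wj}$ is continuous,
and by induction all $v_w$ are. They are harmonic wherever they are less
than their upper bound $c$, and so they are superharmonic. The inequality
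is immediate.
\end{proof}

We say that a ray pair \emph{splits} $C_j$ if $C_j$ meets both of its
sectors. Its landing point then lies in $C_j$. Only finitely many points
$x$ are landing points of a ray pair that splits no $C_j$. Indeed, such a
pair sorts the $C_j$ into two families, according to the sector that
they meet. The unions of the two families have at most $x$ in common.
They cover the connected set $\partial K$, and both meet it, so their
intersection is $\{x\}$. Thus $x$ is determined by the two families.

Let $Z$ consist of these finitely many points, the critical points of
the $f_j$, the landing points of three or more rays, and all iterated
preimages of these under the $f_j$. By (F4), $Z$ is countable. Let
$L\subset\Lambda$ be the set of angles whose rays land at biaccessible
points outside of $Z$. By (F3),
\begin{equation}\label{Eq:Negligible}
\dim_H(\Lambda\sm L)=0\;.
\end{equation}
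Every $t\in L$ has a unique partner $t^*\in(t,t+1)$, and $t^{**}=t+1$.
Let $E_j$ be the set of $t\in L$ whose ray pair splits $C_j$. It is
periodic and invariant under $t\mapsto t^*$, and $L=\bigcup E_j$. Rays
with angles in $E_j$ land on $C_j$, so for $t\in L$ we have:
\begin{equation}\label{Eq:Convex}
\text{if both $(t,t^*)$ and $(t^*,t+1)$ meet $E_j$, then $t\in E_j$.}
\end{equation}

\begin{lemma}[Boundary maps]\label{Lem:Boundary}
There are strictly monotone maps $b_j\colon E_j\to L$ with
\[
b_j(t+1)=b_j(t)\pm e_j\;,\qquad b_j(t^*)\equiv b_j(t)^*\pmod 1\;,
\]
and with the following property. If
$b_w(t)=b_{j_n}\circ\dots\circ b_{j_1}(t)$ is defined, then $B_w$ is
defined near $t$ in every Stolz angle at $t$, and has nontangential
limit $b_w(t)$.
\end{lemma}
\begin{proof}
Let $t\in E_j$, and let $x\in C_j$ be the landing point of $R_t$. Call a
curve in $\HH$ ending at $t$ \emph{admissible} if $\Phi$ converges along
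it. By (F2) the limit is then $x$, and all curves within a Stolz angle are
admissible. By (F1) for $C_j$, the map $\iota_j$ has a real limit along
every admissible curve. By (F2), this limit $\iota_j(t)$ does not depend on
the curve, and the ray of $C_j$ at angle $\iota_j(t)$ lands at $x$. Put
$b_j(t)=\sigma_j(\iota_j(t))$. A tail of any admissible curve lies in
$W_j$, and $B_j$ maps it to an admissible curve ending at $b_j(t)$. In
particular, $R_{b_j(t)}$ lands at $f_j(x)$. The claim about $B_w$ follows by
induction, since any sequence in a Stolz angle lies on a curve in it.

The curves $\Gamma_t=\iota_j(t+i\R_+)$ are disjoint, and near infinity
they are ordered like the $t$. Hence $\iota_j$ is non-decreasing on $E_j$.
If it is not strictly increasing, then $\iota_j(t)=\iota_j(t^*)$ for some
$t\in E_j$, because equal values force equal landing points. Now the
sector between $R_t$ and $R_{t^*}$ meets $\partial C_j$. So it contains the
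landing point $x'\neq x$, and a tail, of some ray of $C_j$. This tail has
a lift between $\Gamma_t$ and $\Gamma_{t^*}$, which must end at
$\iota_j(t)$. This gives $x'=x$, a contradiction. So $b_j$ is strictly
monotone, and $\iota_j(t)<\iota_j(t^*)<\iota_j(t)+1$.

Suppose that $b_j(t^*)\equiv b_j(t)\pmod 1$. Then the
$\sigma_j$-preimages of the vertical segments ending at these two points
project under $\Phi_j$ to two disjoint curves. Both tend to $x$, and they
have the same image under $f_j$. So $x$ is a critical point, contrary to
$x\notin Z$. Hence $f_j(x)$ is biaccessible. It is not in $Z$, so
$b_j(t)\in L$ and $b_j(t^*)\equiv b_j(t)^*$.
\end{proof}

\section{Sides and Cylinders}
\label{sec:Sides}

\begin{definition}[Side]
A set $X\subset L$ is a \emph{side} if $t_1<t_2<t_2^*<t_1^*$ whenever
$t_1<t_2$ are in $X$.
\end{definition}

So a side consists of the left endpoints of a nested family of ray
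pairs. It has diameter at most $1$, and
\begin{equation}\label{Eq:Outside}
\sup X\leq t^*\leq\inf X+1\qquad\text{for all } t\in X\;.
\end{equation}
Subsets and integer translates of sides are sides, and so is
$X^*=\{t^*\colon t\in X\}$. For an open interval $Q$ of length less than
$1$, the set
\[
X(Q)=\{t\in Q\cap L\colon t^*\notin Q+\Z\}
\]
is a side, because ray pairs do not cross. Taking $Q$ with rational
endpoints, we see that $L$ is a countable union of sides.

Let $\Bare$ be the union of all open intervals $Q$ of length less than
$1$ in which some side is dense. It is periodic. By \eqref{Eq:Outside},
every such $Q$ is a bare side of $J$. No two angles of such a $Q$ are
partners, since their ray pair would cross a ray pair of the side.

The next lemma controls overlaps and critical points together. It is
essential that the number $20$ does not depend on the maps.

\begin{lemma}[Cutting a side]\label{Lem:Cutting}
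There are $\eps\in(0,1)$ and $M\geq4$ with the following property. After
removing a finite set, every side $X$ can be partitioned into at most $M$
pieces, each an interval for the order of $X$, so that:
\begin{enumerate}
\item for each piece $X'$ there is a $j$ such that $X'\subset E_j$, the
integer $b_j(t^*)-b_j(t)^*$ is constant on $X'$, and $b_j(X')$ is a side;
\item every interval of length $\eps$ meets at most $20$ of the pieces
$X'$, and at most $20$ of the sets $X'^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a periodic, locally finite set $P\subset\R$ that meets every
non-empty $E_j$, and such that each $b_j$ varies by at most $1/4$ on every
component of $\R\sm P$. This is possible because the $b_j$ are monotone
and $b_j(t+1)=b_j(t)\pm e_j$. For $t\in L$ with $t,t^*\notin P$, define the
\emph{type} of $t$ as the image of $P\cap(t,t^*)$ in the finite set
$P/\Z$. Remove from $X$ the finitely many $t$ that have no type. Types
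decrease along $X$. So they divide $X$ into at most $|P/\Z|+1$
\emph{classes}, each an interval in $X$.

Consider one class, and a point $p\in P\cap E_j$. If $p$ belongs to the
type of the class, then \eqref{Eq:Convex} shows that $E_j$ meets the class
in a final segment. Otherwise it meets the class in an initial segment.
The $E_j$ cover the class, so the largest initial and the largest final
segment already cover it. We may thus cut the class into two parts, each
contained in a single $E_j$.

On such a part, neither $t$ nor $t^*$ crosses a point of $P$. Hence the
monotone function $b_j(t^*)-b_j(t)$ varies by at most $1/2$, and its
integer part $k$ takes at most two values. Cut once more to make $k$
constant. Then $b_j(t)^*=b_j(t^*)-k$ by Lemma~\ref{Lem:Boundary}. So
$b_j(t)$ and $b_j(t)^*$ move in opposite directions as $t$ increases, and
the image is a side. This proves (1), with at most four pieces in each
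class and $M=4(|P/\Z|+1)$.

For each type $T$ that occurs in $L$, fix once and for all an angle
$t_T\in L$ of type $T$. Let $\eps<1$ be smaller than the distance between
any two distinct points of the set $\{t_T\}+\Z$. Suppose that an interval
of length $\eps$ contains angles $t_1<\dots<t_6$ of $X$ with types
$T_1\supsetneq\dots\supsetneq T_6$. The types $T_2,\dots,T_5$ are neither
empty nor all of $P/\Z$. Compare the arc $(t_{T_3},t_{T_3}^*)$ of $\R/\Z$
with the arc $(t_2,t_2^*)$. These two arcs intersect, their complements
intersect, and their endpoints do not cross. So they are nested, and
the types show that the first is the smaller. Likewise, the first
contains $(t_4,t_4^*)$. Hence an integer translate of $t_{T_3}$ lies in
$(t_2,t_4)$. In the same way, an integer translate of $t_{T_4}$ lies in
$(t_3,t_5)$. These two points have different types, so they are distinct.
This contradicts the choice of $\eps$.

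So the interval meets at most five classes, and hence at most $20$
pieces. The same argument applies to the side $X^*$, whose types are the
complements of those of $X$.
\end{proof}

Given a side $X_0$, we construct \emph{cylinders} $A\subset X_0$. Each
comes with a word $w$ such that $b_w$ is defined on $A$ and $b_w(A)$ is a
side. The only cylinder of generation $0$ is $X_0$, with the empty word.
To obtain the \emph{children} of $A$, apply Lemma~\ref{Lem:Cutting} to
$b_w(A)$ and pull the pieces back by $b_w$; their words have the form
$wj$. This gives:
\begin{itemize}
\item[(C)] Up to a finite set, $A$ is partitioned into at most $M$
children, each an interval in $A$. Every interval of length $\eps$ meets
$b_w(A')$ for at most $20$ children $A'$.
\end{itemize}
We call any family with these properties a \emph{system of cylinders} for
$X_0$. In the system just constructed, $b_w(t^*)-b_w(t)^*$ is constant on
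each cylinder, by induction. Therefore the sets $A^*$, with the same
words, form a system of cylinders for $X_0^*$.

\section{Thick Sets of Angles}
\label{sec:Thick}

For a compact interval $I\subset\R$ of positive length $|I|$, let
\[
\Bx(I)=I\times(0,|I|]\;,\qquad \Top(I)=I\times[|I|/2,|I|]\;,
\]
regarded as subsets of $\HH$. We start with two general estimates.

\begin{lemma}[Superharmonic functions]\label{Lem:Superharmonic}
There is an absolute constant $\kappa\in(0,1]$ as follows. Let $v$ be
positive, continuous and superharmonic on $\HH$, and let $a$ be its
minimum on the segment $I+i|I|$. Then
\begin{enumerate}
\item $v(x+iy)\geq\kappa a y/|I|$ on $\Bx(I)$;
\item $\int_Iv(x+iy)\,dx\leq 8a|I|$ for $0<y\leq|I|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $I=[0,1]$. Let $\omega$ be the harmonic measure of $I+i$ in
$\HH\sm(I+i)$. Then $v\geq a\omega$, and $\omega(x+iy)/y$ has a positive
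lower bound on $\Bx(I)$. This is (1). For (2), note that on
$\{\im\zeta>y\}$ the function $v$ is at least the Poisson integral of its
values on the boundary line. At any point of $I+i$, the Poisson kernel is
at least $1/8$ on $I+iy$.
\end{proof}

Let $\cont(E)$ be the infimum of $\sum|I_k|^{1/2}$ over all countable covers
of $E\subset\R$ by intervals. Throughout this section, $p=7/4$. The
following is a special case of the capacitary Poincar\'e inequality
\cite{Mz}; we include the short proof.

\begin{lemma}[Boundary values]\label{Lem:Trace}
Let $u$ be locally Lipschitz on $\HH$, with nontangential limit $\ell$ at
every point of a set $E\subset I$ with $\cont(E)\geq|I|^{1/2}/2$. Then the
mean $u_I$ of $u$ over $\Top(I)$ satisfies
\[
|u_I-\ell|\leq C\Bigl(|I|^{p-2}\int_{\Bx(I)}|\nabla u|^p\Bigr)^{1/p}
\leq C\Bigl(\int_{\Bx(I)}|\nabla u|^2\Bigr)^{1/2}
\]
for an absolute constant $C$.
\end{lemma}
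\begin{proof}
The second inequality is H\"older's. For the first, assume $I=[0,1]$ and
$\Delta=|u_I-\ell|>0$. For a dyadic interval $I'\subset I$, let $\mu(I')$ be
the integral of $|\nabla u|^p$ over $I'\times[|I'|/4,|I'|]$. Then
$\sum\mu(I')\leq2\int_{\Bx(I)}|\nabla u|^p$. Let $t\in E$, and let
$I=I_0\supset I_1\supset\cdots$ be dyadic intervals of lengths $2^{-k}$
containing $t$. Then $u_{I_k}\to\ell$, and the Poincar\'e inequality on
rectangles gives
\[
\Delta\leq\sum_k|u_{I_k}-u_{I_{k+1}}|
\leq C_0\sum_k\bigl(2^{k/4}\mu(I_k)\bigr)^{1/p}\;.
\]
If $\mu(I_k)\leq\nu|I_k|^{1/2}$ for all $k$, then the right hand side is at
most $C_1\nu^{1/p}$. Take $\nu=(\Delta/2C_1)^p$. It follows that $E$ is
covered by the dyadic intervals with $\mu(I')>\nu|I'|^{1/2}$. Hence
$1/2\leq\cont(E)\leq 2\nu^{-1}\int_{\Bx(I)}|\nabla u|^p$.
\end{proof}

We will mostly use this as follows. Let $I',I''$ be intervals of length
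$r$ within an interval $I_0$ of length at most $r/\eta$. Suppose that $u$
has nontangential limit $1$ on a subset of $I'$, and $0$ on a subset of
$I''$, both of content at least $r^{1/2}/2$. Let
$D=\Bx(I')\cup\Bx(I'')\cup(I_0\times[r/2,r])$. Comparing $u_{I'}$ and
$u_{I''}$ by the Poincar\'e inequality on $I_0\times[r/2,r]$, we obtain
\begin{equation}\label{Eq:Lower}
r^{p-2}\int_D|\nabla u|^p\geq c_\eta\;,\qquad
\int_D|\nabla u|^2\geq c_\eta\;,
\end{equation}
where $c_\eta>0$ depends only on $\eta$.

Our functions $u$ will come from the dynamics. Let $\chi$ be a Lipschitz
function on $\ovl\HH$ with compact support in $\{\im\zeta<c\}$. Put
$u=\chi\circ B_w$ on $W_w$, and $u=0$ elsewhere. By
Lemma~\ref{Lem:Height}, $u$ is locally Lipschitz. By
Lemma~\ref{Lem:Boundary}, it has nontangential limit $\chi(b_w(t))$
wherever $b_w(t)$ is defined. Since $B_w$ is injective and conformal or
anticonformal,
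\begin{equation}\label{Eq:Energy}
\int_{\{v_w\leq y\}}|\nabla u|^2\leq\int_{\{\im\zeta\leq y\}}|\nabla\chi|^2
\qquad\text{for } 0<y\leq c\;.
\end{equation}
For $y=c$, the left hand side is the integral over all of $\HH$. For a
set $Y\subset\R$ of diameter at most $1$, and $0<\beta\leq1$, we will take
\[
\chi_{Y,\beta}(x+iy)=\bigl(1-\dist(x,Y)/\beta\bigr)_+\bigl(1-2y/c\bigr)_+\;.
\]
In this case \eqref{Eq:Energy} is at most $C_\beta y$, where
$C_\beta=3(1/\beta+2/c)^2$.

\begin{definition}[State]
A \emph{state} is a triple $(I,X,w)$, where $I$ is a compact interval of
positive length, $X\subset I$ is a non-empty set on which $b_w$ is defined, and
$b_w(X)$ is a side disjoint from $\Bare$. Its \emph{height} $a\in(0,c]$ is
the minimum of $v_w$ on $I+i|I|$. The state is \emph{$\delta$-thick} if
$\cont(X\cap I')\geq|I'|^{1/2}/2$ for every compact interval $I'\subset I$
with $|I'|\geq\delta|I|$.
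\end{definition}

In the next two proofs we change coordinates in the domain of $B_w$ by a
real affine map so that $I=[0,1]$. This does not affect heights,
thickness or Dirichlet integrals.

\begin{lemma}[Low thick states]\label{Lem:Low}
For every $\eta\in(0,1/2)$ there is an $a_0>0$ as follows. If $(I,X,w)$ is
$\eta$-thick and has height $a\leq a_0$, then any two intervals
$I',I''\subset I$ of length $\eta|I|$ satisfy
\[
\dist\bigl(b_w(X\cap I'),\,b_w(X\cap I'')\bigr)<\eps\;.
\]
\end{lemma}
\begin{proof}
Suppose that the distance is at least $\eps$, and define $u$ using
$\chi_{Y,\eps}$ with $Y=b_w(X\cap I')$. Then $u$ has limit $1$ on
$X\cap I'$ and limit $0$ on $X\cap I''$. Put $D_0=[0,1]\times(0,1/2]$. By
\eqref{Eq:Lower}, the integral $\int_{D_0}|\nabla u|^p$ has a positive
lower bound that depends only on $\eta$.

On the part of $D_0$ where $v_w\leq\sqrt a$, the Dirichlet integral of $u$
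is at most $C_\eps\sqrt a$. The remaining part has area at most $4\sqrt a$
by Lemma~\ref{Lem:Superharmonic}(2), and Dirichlet integral at most
$C_\eps c$. H\"older's inequality gives
\[
\int_{D_0}|\nabla u|^p\leq\bigl(C_\eps\sqrt a\bigr)^{p/2}
+(C_\eps c)^{p/2}\bigl(4\sqrt a\bigr)^{1-p/2}\;.
\]
This is a contradiction if $a$ is small.
\end{proof}

\begin{lemma}[High states are not thick]\label{Lem:High}
For every $a_0\in(0,c]$ there is a $\delta>0$ such that no state of height
at least $a_0$ is $\delta$-thick.
\end{lemma}
\begin{proof}
Consider a $\delta$-thick state of height at least $a_0$, with
$\delta\leq1/6$. Put $I_1=[1/3,2/3]$ and $Y=b_w(X\cap I_1)$.

We first show that $\diam Y$ is at least some $d_0>0$ that depends only
on $a_0$. By Lemma~\ref{Lem:Superharmonic}(1), we have
$v_w\geq r_0:=\kappa a_0/6$ on $\Top(I_1)$. Suppose that
$\diam Y\leq d<r_0$, where $d>0$. Pick $q\in Y$ and define $u$ using
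\[
\chi(\zeta)=\min\Bigl(1,\ \frac{\log(r_0/|\zeta-q|)}{\log(r_0/d)}\Bigr)_+\;.
\]
Then $u$ vanishes on $\Top(I_1)$ and has limit $1$ on $X\cap I_1$. Its
Dirichlet integral is at most $\pi/\log(r_0/d)$ by \eqref{Eq:Energy}. So
Lemma~\ref{Lem:Trace} bounds $d$ from below.

Next we show that the gaps of $Y$ are uniformly small when $\delta$ is
small. Let $(q,q+\beta)$ be an interval in the convex hull of $Y$ that is
disjoint from $Y$. Since $b_w$ is monotone, there is an $x\in I_1$ such
that $b_w\leq q$ on the part of $X$ on one side of $x$, and
$b_w\geq q+\beta$ on the part on the other side. Define $u$ using
$\chi_{Y',\beta}$ with $Y'=b_w(X)\cap(-\infty,q]$. For each $k\geq1$ with
$r=6^{-k}\geq\delta$, apply \eqref{Eq:Lower} to the intervals $[x-2r,x-r]$
and $[x+r,x+2r]$, with $I_0=[x-2r,x+2r]$. The region $D$ lies in the
annulus $r/2\leq|\zeta-x|\leq3r$, and these annuli have disjoint interiors.
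Therefore
\[
c_{1/4}\,\bigl\lfloor\log_6(1/\delta)\bigr\rfloor\leq C_\beta\,c\;,
\]
which forces $\beta\to0$ as $\delta\to0$.

If the lemma fails, we thus obtain sides $Y_n$ that are disjoint from
$\Bare$, have diameters at least $d_0$, and have gaps tending to $0$.
After translating by integers and passing to a subsequence, their convex
hulls converge to an interval of length at least $d_0$. Let $Q$ be an open
interval whose closure lies in the interior of this limit. By
\eqref{Eq:Outside}, we have $Y_n\cap Q\subset X(Q)$ for large $n$. So the
side $X(Q)$ is dense in $Q$, and $Q\subset\Bare$. But $Y_n$ meets $Q$ for
large $n$, a contradiction.
\end{proof}

\section{Hausdorff Dimension}
\label{sec:Dimension}

Given a side $X_0$ and a system of cylinders for it, call an angle
$t\in X_0$ \emph{hidden} if it lies in a cylinder of every generation, and
$b_w(t)\notin\Bare$ for the words $w$ of all these cylinders.

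\begin{proposition}[Dimension of hidden angles]\label{Prop:Hidden}
There is an $\alpha>0$ such that, for every side and every system of
cylinders, the set of hidden angles has Hausdorff dimension at most
$1-\alpha$.
\end{proposition}
\begin{proof}
We choose constants in the following order. Put $\eta=M^{-2}$. Take
$a_0\leq c/\lambda$ as in Lemma~\ref{Lem:Low}, and then $\delta\leq\eta$ as
in Lemma~\ref{Lem:High}. The number $\alpha\in(0,1/4)$ will be chosen last.

We consider states $(I,X,w)$ in which $X$ consists of hidden angles and
lies in a cylinder with word $w$. To such a state, of height $a$, we
assign the weight
\[
\Psi=|I|^{1-\alpha}a^{-\alpha}\;.
\]
We claim that there is a $\vartheta<1$ such that every state can be replaced by
countably many \emph{successor} states of total weight at most
$\vartheta\Psi$, whose sets cover $X$ up to countably many points. For a
successor $(I',X',w')$, we will have $I'\subset I$; we write
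$\rho=|I'|/|I|$ and denote its height and weight by $a'$ and $\Psi'$. Empty
sets and degenerate intervals are always discarded.

\smallskip\noindent\emph{Case 1: the state is not $\delta$-thick.}
Then there is an interval $I_0\subset I$ with $\rho_0=|I_0|/|I|\geq\delta$,
and a cover of $X\cap I_0$ by compact intervals $I_k\subset I_0$ with
$\sum(|I_k|/|I_0|)^{1/2}<1/2$. As successors we take $(I',X\cap I',w)$,
where $I'$ is one of the $I_k$ or the closure of one of the at most two
components of $I\sm I_0$. By Lemma~\ref{Lem:Superharmonic}(1), we have
$a'\geq\kappa\rho a$. Since $1-2\alpha\geq1/2$,
\[
\sum\frac{\Psi'}{\Psi}\leq\kappa^{-\alpha}\sum\rho^{1-2\alpha}
\leq\kappa^{-\alpha}\Bigl(\tfrac12\rho_0^{1-2\alpha}
+2^{2\alpha}(1-\rho_0)^{1-2\alpha}\Bigr)\;.
\]
As $\alpha\to0$, the right hand side tends to $1-\rho_0/2$, uniformly for
$\rho_0\in[\delta,1]$. We fix $\alpha$ so small that it is at most
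$1-\delta/4$.

\smallskip\noindent\emph{Case 2: the state is $\delta$-thick.}
Then it is $\eta$-thick, and $a<a_0$ by Lemma~\ref{Lem:High}. For each child
$A'$ of the cylinder that contains $X$, with word $wj$, we take the successor
$(I',X\cap A',wj)$, where $I'$ is the closed convex hull of $X\cap A'$.
By (C), there are at most $M$ successors, and their intervals have disjoint
interiors. So $\sum\rho\leq1$.

Call a successor \emph{long} if $\rho>\eta$. Apply Lemma~\ref{Lem:Low} to
intervals of length $\eta|I|$ in the interiors of the first and the last
long successor. We find angles $t$ and $t'$ in these two successors with
$|b_w(t)-b_w(t')|<\eps$. Since $b_w$ is monotone, the $b_w$-image of every
long successor meets the closed interval between $b_w(t)$ and $b_w(t')$.
By (C), there are at most $20$ long successors. Hence
\[
\sum\rho^{1/2}\leq\sqrt{20}+M\eta^{1/2}<6\;,
\]
and H\"older's inequality gives
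\[
\sum\rho^{1-2\alpha}\leq\Bigl(\sum\rho\Bigr)^{1-4\alpha}
\Bigl(\sum\rho^{1/2}\Bigr)^{4\alpha}\leq6^{4\alpha}\;.
\]
By Lemmas~\ref{Lem:Height} and~\ref{Lem:Superharmonic}(1), and because
$\lambda a\leq c$, we have $a'\geq\lambda\kappa\rho a$. By the choice of
$\lambda$,
\[
\sum\frac{\Psi'}{\Psi}\leq(\lambda\kappa)^{-\alpha}\,6^{4\alpha}=2^{-\alpha}\;.
\]

This proves the claim with $\vartheta=\max(1-\delta/4,\,2^{-\alpha})$. Now
start with the set of all hidden angles, an interval of length $1$
containing it, and the empty word. After $n$ rounds, all but countably
many hidden angles are covered by the intervals of states of total weight
$O(\vartheta^n)$. All heights are at most $c$, so these intervals satisfy
$\sum|I|^{1-\alpha}=O(\vartheta^n)$. Thus the set of hidden angles has
$(1-\alpha)$-dimensional measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~A and of the Corollary]
If $J$ has no bare side, then $\Bare$ is empty. So in every side, all but
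countably many angles are hidden. Since $L$ is a countable union of
sides, Proposition~\ref{Prop:Hidden} and \eqref{Eq:Negligible} give
$\dim_H\Lambda\leq1-\alpha$.

If $J$ is locally connected and $Q$ is a bare side, then by continuity of
$\gamma$ every angle of $Q$ has a partner outside of $Q$. So
$Q\subset\Lambda$.
\end{proof}

For Theorem~B, we need to see that a ray pair cannot become bare on both
sides.

\begin{lemma}[Bare sides of self-conformal continua]\label{Lem:TwoSides}
Let $J$ be self-conformal.
\begin{enumerate}
\item If $t\in E_j\cap\Bare$, then $b_j(t)\in\Bare$.
\item If $t\in L$ and both $t$ and $t^*$ are in $\Bare$, then $J$ is an arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q\ni t$ be an open interval of length less than $1$ in which a side
is dense. As we have seen, $\gamma$ is injective on $Q$, and every
$\tau\in Q$ has a partner $\tau'\in(\tau,\tau+1)$ outside of $Q+\Z$. So
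$Q\sm L$ is countable, and $Q\cap L=X(Q)$ is a side. Since exactly two
rays land at $x=\gamma(t)$, we have $\tau'\to t^*$ as $\tau\to t$.

(1) As $\tau\to t$, the ray pair $(R_\tau,R_{\tau'})$ converges to
$(R_t,R_{t^*})$, uniformly in the spherical metric. So it splits $C_j$ for
all $\tau$ in an open interval $Q'\ni t$. Then $\gamma(Q')\subset C_j$ and
$Q'\cap L\subset E_j$. It follows that $\im B_j=G\circ f_j\circ\Phi$ tends to
$0$ on $Q'$. By reflection, $b_j$ extends to a homeomorphism from $Q'$ onto
a neighborhood of $b_j(t)$. Since $e_j=1$, the integer part of
$b_j(\tau^*)-b_j(\tau)$ is constant on $E_j$. As in the proof of
Lemma~\ref{Lem:Cutting}, $b_j(Q'\cap L)$ is therefore a side, and it is dense
in this neighborhood.

(2) By the first paragraph, applied to $t^*$, every angle near $t^*$ has
a partner near $t$ modulo $1$. Hence $\partial K$ coincides near $x$ with
the arc $\gamma(Q)$. This arc divides a small Jordan neighborhood of $x$
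into two halves, each contained in the interior or in the complement of
$K$. A half contained in $K$ would lie in one sector of the ray pair of
$t$. But its closure contains points $\gamma(\tau)$ with $\tau<t$ and with
$\tau>t$, and these lie in different sectors. So $K$ itself is an arc near
$x$. This arc contains a small homeomorphic copy of $J$, so $J$ is an arc.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For a side $X_0$, use the systems of cylinders for $X_0$ and $X_0^*$ from
Section~\ref{sec:Sides}, which have the same words. All but countably many
$t\in X_0$ lie in cylinders of every generation. Suppose that for such a
$t$, neither $t$ nor $t^*$ is hidden. By Lemma~\ref{Lem:TwoSides}(1), both
$b_w(t)$ and $b_w(t^*)\equiv b_w(t)^*$ lie in $\Bare$ for the word $w$ of a
cylinder of high generation. By Lemma~\ref{Lem:TwoSides}(2), $J$ is an arc,
contrary to our assumption.

Now cover $L$ by countably many sides $X_0$. Take the union of
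$\Lambda\sm L$, the hidden angles of all $X_0$ and $X_0^*$, and the
countably many angles of the $X_0$ that were removed in constructing
cylinders. This set has dimension at most $1-\alpha$, and modulo $1$ it
meets every pair of partners.
\end{proof}

\section{Cut Points}
\label{sec:CutPoints}

In this section we prove Theorem~C. The argument is independent of the
previous sections.

Let $\varphi_i=g_i^{-1}$ be the contractions that define $J$. For a word
$w=i_1\dots i_n$ we now write
$\varphi_w=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$, and we call
$J_w=\varphi_w(J)$ a \emph{copy}. Let $r_w$ be the maximum on $J$ of the
norm of the derivative of $\varphi_w$, in the hyperbolic metric of $V$; for
similarities of $\R^n$, use the Euclidean metric. Then $r_i<1$. By the
Koebe distortion theorem, there is a $C\geq 1$ such that
$r_ur_w/C\leq r_{uw}\leq r_ur_w$, and $\varphi_w$ multiplies distances in
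$J$ by factors comparable to $r_w$. Put $d=\dim_HJ$. If the copies $J_w$,
for $w$ in a finite set $F$, are pairwise disjoint, then
\begin{equation}\label{Eq:Disjoint}
\sum_{w\in F}r_w^d\leq C^d\;.
\end{equation}
Otherwise the corresponding $\varphi_w$ would generate a strongly
separated subset of $J$ of dimension greater than $d$. This observation
is the basis of Falconer's implicit method \cite{Fa}.

The continuum $J$ is locally connected \cite{Ha}, so its connected open
subsets are arcwise connected. For $a,b\in J$, let $E[a,b]$ be the
intersection of all subcontinua of $J$ that contain $a$ and $b$. We call
such a set a \emph{spine}. It is compact, and we order it along an arc from
$a$ to $b$. A subcontinuum $T$ that contains two points $x<z$ of a spine
also contains all points of the spine between them: add to $T$ the subarcs
from $a$ to $x$ and from $z$ to $b$. So subcontinua meet spines in closed
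intervals for this order. In particular, if a copy $J_w$ meets a spine $E$,
then
\begin{equation}\label{Eq:Spine}
E\cap J_w\subset\varphi_w(E')\qquad\text{for some spine } E'\;.
\end{equation}

\begin{lemma}[Copies off the spine]\label{Lem:OffSpine}
If $J$ is not an arc, then there are words $u_1,u_2,u_3$ such that every
spine is disjoint from at least one of $J_{u_1},J_{u_2},J_{u_3}$.
\end{lemma}
\begin{proof}
A continuum other than an arc or a point has at least three non-cut points
$p_1,p_2,p_3$ \cite[Chapter~VI]{Na}. Let $A_i$ be an arc in $J\sm\{p_i\}$ that
joins the other two. Choose pairwise disjoint copies $J_{u_i}\ni p_i$ with
$J_{u_i}\cap A_i=\emptyset$. Suppose that a spine contains points
$x_i\in J_{u_i}$ for all $i$, say with $x_2$ in the middle. Then the
continuum $J_{u_1}\cup A_2\cup J_{u_3}$ contains $x_1$ and $x_3$ but not
$x_2$, which is impossible.
\end{proof}

\begin{lemma}[Dimension of spines]\label{Lem:Spines}
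If $J$ is not an arc, then there is a $d'<d$ such that all spines have
Hausdorff dimension at most $d'$.
\end{lemma}
\begin{proof}
For $r\in(0,1)$, let $n(E,r)$ be the least number of copies $J_w$ with
$r_w\leq r$ that cover the spine $E$. Passing to prefixes, we may use
only words for which $r_w$ is comparable to $r$. Let $n(r)$ be the maximum
of $n(E,r)$ over all spines. By \eqref{Eq:Spine},
\begin{equation}\label{Eq:Submult}
n(E,rr')\leq n(E,r)\,n(r')\;.
\end{equation}
If $n(r)<r^{-d}$ for some $r$, then the lemma follows with
$d'=\log n(r)/\log(1/r)$. So suppose that $n(r)\geq r^{-d}$ for all $r$.

In a minimal cover, the copies meet $E$ in intervals of which none
contains another. List them in increasing order. Two copies that are not
neighbors in this list are disjoint, for otherwise their union would be
connected and would make the copies between them redundant. So at least
half of the copies are pairwise disjoint, and \eqref{Eq:Disjoint} gives
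$n(r)\leq C_1r^{-d}$.

Given $r_0$, choose a spine $E$ with $n(E,r_0)\geq r_0^{-d}$. For
$r\in(r_0,1)$, inequality \eqref{Eq:Submult} with $r'=r_0/r$ gives
$n(E,r)\geq r^{-d}/C_1$. Hence there is a $\nu>0$, independent of $r_0$, with
the following property. For each $r\in(r_0,1)$ there is a family
$\mathcal F(r)$ of pairwise disjoint copies that meet $E$ and have
$r_w\geq\nu r$, and
\[
\nu r^{-d}\leq|\mathcal F(r)|\leq r^{-d}/\nu\;.
\]
By \eqref{Eq:Spine} and Lemma~\ref{Lem:OffSpine}, each
$J_w\in\mathcal F(r)$ contains a copy $J_{wu_i}$ that is disjoint from $E$.
We call it the \emph{twig} of $J_w$.

A twig from any scale meets at most two members of $\mathcal F(r)$. Indeed,
if it met three, then its union with the first and the last of them would
be a continuum that omits the points of $E$ in the middle one.

Fix $\rho\in(0,1)$ with $\rho^d/(1-\rho^d)\leq\nu^2/4$. Let $k$ be large, and
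put $r_0=\rho^{k+1}$. For $l=1,\dots,k$ in turn, select the twigs of those
members of $\mathcal F(\rho^l)$ that meet no twig selected before. There
are at most $\nu\rho^{-ld}/4$ earlier twigs, so we select at least
$\nu\rho^{-ld}/2$ new ones. All selected twigs are pairwise disjoint. Those
of step $l$ have $r_{wu_i}$ at least a fixed multiple of $\rho^l$, so each step
adds a fixed positive amount to the sum in \eqref{Eq:Disjoint}. For large
$k$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Every cut point of $J$ lies in a spine $E[a,b]$ with $a$ and $b$ in a fixed
countable dense set. So the cut points of $J$, and those of every copy, have
dimension at most $d'$.

Let $x$ be a local cut point, so that $U\sm\{x\}$ is disconnected for some
connected open neighborhood $U$ of $x$ in $J$. Take $n$ so large that all
copies $J_w\ni x$ with $w$ of length $n$ lie in $U$. Their union is a
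neighborhood of $x$. If $x$ is not a cut point of any of them, then they fall into
two families whose unions meet exactly in $x$. There are only
countably many pairs of finite families of copies. Hence all but countably
many local cut points are cut points of some copy.
\end{proof}

\section{A Remark on Bare Sides}
\label{sec:Remark}

Bare sides do occur for continua other than arcs. Let $\Delta$ be the
triangle with vertices $0$, $1$ and $1/2+i/8$. The similarities
\[
z\mapsto z/2\;,\qquad z\mapsto(z+1)/2\;,\qquad z\mapsto 1/2+iz/8
\]
map $\Delta$ onto three triangles in $\Delta$ that meet only at $1/2$. The
attractor is connected, contains the segments $[0,1]$ and
$[1/2,1/2+i/8]$, and lies in the closed upper half-plane. Every dyadic
point of $(0,1)$ is accessible from above as well as from below. So the
rays that land on $(0,1)$ from below form a bare side, and the
biaccessible points have positive harmonic measure. Thus the hypothesis of
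Theorem~A cannot be weakened to the hypothesis of Theorem~B.

For a single polynomial this does not happen, and we recover the theorem
of \cite{MS}. In that case there is only one map $b_j$, and it is
multiplication by a power of the degree. Suppose that $\dim_H\Lambda=1$. By
the proof of Theorem~A, some side is dense in an interval. Its finitely
many cylinders of a high generation map to sides that are dense in their
convex hulls, and these hulls cover $\R/\Z$ up to a finite set. So all but
finitely many points of $\R/\Z$ lie in $\Bare$. No angle in $\Bare$ is
enclosed by arbitrarily close partners. On the other hand, if a polynomial
Julia set has biaccessible points and is not an interval, then there are
infinitely many such angles, by the combinatorial lemmas in
\cite[Sections 3 and 4]{MS}.

Two questions remain open. Our bound on $\dim_H\Lambda$ is not explicit,
since Lemma~\ref{Lem:High} uses compactness. And if $J$ is not locally
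connected, we do not know whether a bare side forces $\dim_H\Lambda=1$.

\end{document}
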